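\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of White's bound for\\ Erd\H{o}s' minimum overlap problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
White used large convex programs to show that the minimum overlap constant is at least $0.379005$. We prove the bound $0.3792$ by integrating the overlap against translates of three explicit functions, the most complicated being a parabola plus three cosines. All the numerical work is printed here and can be checked on a pocket calculator.
\end{abstract}

\section{Introduction}

The minimum overlap problem goes back to a 1955 paper of Erd\H{o}s~\cite{E}. Split $\{1,\ldots,2n\}$ into two sets $A,B$ of size $n$, and let $M_k$ count the pairs $(a,b)\in A\times B$ with $a-b=k$. Write $M(n)$ for the least value of $\max_k M_k$ over all such splittings. Haugland~\cite{H1} showed that $M(n)/n$ tends to a limit $\mu$, the \emph{minimum overlap constant}. Constructions give $\mu<0.38093$~\cite{H2} and, more recently, $\mu<0.38088$~\cite{Y}.

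Counting pairs gives $\mu\geq 1/4$. Moser's second moment method~\cite{M,MM} led to $\mu\geq\sqrt{4-\sqrt{15}}=0.35639\ldots$, which stood until White~\cite{W} proved $\mu\geq0.379005$. White's proof covers a three-dimensional parameter region using $25$ numerically computed dual solutions of convex programs, each with tens of thousands of variables. Kim and Pilanci~\cite{KP} added semidefinite constraints and reached $0.37912$, and Chung, Du and Wesley~\cite{CDW} report $0.380552$. To our knowledge, every earlier proof of White's bound depends on a certificate checked by computer. The proof given here does not.

We use the continuous form of the problem, due to Moser and Murdeshwar~\cite{MM}. Let $f,g\colon\mathbb{R}\to[0,1]$ be measurable, with
\begin{equation}\label{fg}
f+g=\mathbf{1}_{[-1,1]},\qquad \int f=\int g=1,\qquad\text{and put}\quad F(x)=\int f(y)g(x+y)\,dy .
\end{equation}
Integrals without limits are over $\mathbb{R}$.

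\begin{theorem}\label{main}
Every $F$ as in \eqref{fg} satisfies $\|F\|_\infty>0.3792$. Consequently $M(n)>0.3792\,n$ for all $n$, and $\mu\geq0.3792>0.379005$.
\end{theorem}

To deduce the second sentence from the first, cut $[-1,1]$ into $2n$ equal intervals and let $f$ be the indicator function of those indexed by $A$. Then
\[ F(x)=\frac1n\sum_k M_k\max\{0,1-|nx+k|\}\leq\frac1n\max_k M_k .\]

\section{Outline}

The function $F$ is a probability density. Denote its mean by $m=\int xF(x)\,dx$. Reflecting $f$ and $g$ reflects $F$, so we assume throughout that $m\geq0$.

A density with small maximum must be spread out. It therefore gives a large average to any function $G$ that is smaller inside an interval than outside it. On the other hand, \eqref{fg} gives upper bounds for the averages of $(x-t)^2$ and $\cos\xi(x-t)$. We build $G$ from a parabola and cosines and compare the two estimates for $\int G(x-t)F(x)\,dx$. Moving $t$ from $0$ towards $m$ improves the bound for the parabola and worsens the bounds for the cosines. When $m\leq5/16$, the choice $t=8m/25$ balances these effects, so that a single function $G$ handles the whole range. Section~\ref{setup} contains the general estimates, Section~\ref{simple} treats the easy range $m\geq5/16$, and Section~\ref{full} treats the rest.

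Several ingredients come from earlier work, although we prove them all. The variance argument is that of Moser and Murdeshwar~\cite{M,MM}, and Lemma~\ref{moment} with $t=0$ appears in~\cite{W}. The use of Fourier analysis is White's idea, and he proves \eqref{transform} at the multiples of $\pi/2$. As we recall it, the argument in~\cite{CDW} uses arbitrary real frequencies, cases according to $m$, and a quadratic inequality between the cosine and sine transforms of $F$, of which Lemma~\ref{cosine} is the tangent line form. We also recall a computer certificate for about $0.38055$, announced online by L.~Price, that uses real frequencies. These last two attributions are from memory. What we add is the balancing translation, together with a four-term function $G$ that needs no numerical integration.

\section{Set up}\label{setup}

\subsection{A property from Fourier analysis}

For $\xi>0$ put $s(\xi)=(\sin\xi)/\xi$.

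\begin{lemma}\label{cosine}
Let $\xi>0$ and $t\in\mathbb{R}$. If $\cos\xi t>0$, then
\[ \int\cos\big(\xi(x-t)\big)F(x)\,dx\leq\frac{s(\xi)^2}{\cos\xi t}.\]
If $\xi$ is a multiple of $\pi$ and $\cos\xi t\geq0$, then the integral is at most $0$.
\end{lemma}

\begin{proof}
Write $s=s(\xi)$ and $\theta=\xi t$. Since $\int e^{i\xi x}(f+g)\,dx=2s$, there is a complex number $z=a+ib$ with $\int e^{i\xi x}f\,dx=s+z$ and $\int e^{i\xi x}g\,dx=s-z$. Hence
\begin{equation}\label{transform}
\int e^{i\xi x}F(x)\,dx=(s+\bar z)(s-z)=s^2-a^2-b^2-2isb .
\end{equation}
Multiplying by $e^{-i\theta}$ and taking real parts shows that the integral in the lemma is
\[ (s^2-a^2-b^2)\cos\theta-2sb\sin\theta .\]
Taking $s=0$ gives the second claim. If $\cos\theta>0$, the same expression equals
\[ \frac{s^2}{\cos\theta}-\big(a^2+(b+s\tan\theta)^2\big)\cos\theta ,\]
which gives the first.
\end{proof}

\subsection{Properties of $F$ as a density}

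\begin{lemma}\label{moment}
For every real $t$,
\[ \int(x-t)^2F(x)\,dx=\frac23+\frac{m^2}{2}-2mt+t^2 .\]
\end{lemma}

\begin{proof}
Let $X,Y$ be independent random variables with densities $f,g$. Then $Y-X$ has density $F$. From $f+g=\mathbf{1}_{[-1,1]}$ we get $\mathbb{E}X+\mathbb{E}Y=0$ and $\mathbb{E}X^2+\mathbb{E}Y^2=2/3$. Thus $\mathbb{E}Y=-\mathbb{E}X=m/2$ and $\mathbb{E}(Y-X)^2=2/3+m^2/2$. Now expand $(x-t)^2$.
\end{proof}

Fix $r=1.3$. By a \emph{test function} we mean a continuous even function $G$ with $G\leq G(r)$ on $[0,r]$ and $G\geq G(r)$ on $[r,\infty)$. Set
\[ I(G)=\int_{-r}^r\big(G(r)-G(x)\big)\,dx .\]
For $G(x)=\lambda x^2+\sum_j a_j\cos\xi_jx$ this is
\begin{equation}\label{area}
I(G)=\frac43\lambda r^3+2\sum_j a_j\Big(r\cos\xi_jr-\frac{\sin\xi_jr}{\xi_j}\Big).
\end{equation}
The next lemma is a case of the classical bathtub principle.

\begin{lemma}\label{bathtub}
For every test function $G$ and every real $t$,
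\[ I(G)\,\|F\|_\infty\geq G(r)-\int G(x-t)F(x)\,dx .\]
\end{lemma}

\begin{proof}
The right side equals $\int\big(G(r)-G(x)\big)F(x+t)\,dx$. Use $F(x+t)\leq\|F\|_\infty$ for $|x|\leq r$, where the first factor is nonnegative. For $|x|>r$ the integrand is nonpositive.
\end{proof}

\section{Simplified test functions}\label{simple}

We first use
\[ G_1(x)=x^2,\qquad G_2(x)=x^2+0.39\cos2\pi x .\]
Clearly $G_1$ is a test function, with $G_1(r)=1.69$ and $I(G_1)<2.93$.

\begin{lemma}\label{G2}
$G_2$ is a test function, with $G_2(r)>1.5694$ and $I(G_2)<2.498$.
\end{lemma}

\begin{proof}
We have $\cos2\pi r\approx-0.309017$ and $\sin2\pi r\approx0.951057$. So $G_2(r)=1.56948\ldots$, and \eqref{area} gives $I(G_2)=2.49792\ldots$.

On $[0,1/2]$ we have $G_2\leq0.64<G_2(r)$. It now suffices to show that
\[ \tfrac12G_2'(x)=x-0.39\pi\sin2\pi x \]
is positive for $x\geq1/2$. This holds on $[1/2,1]$, where the sine is nonpositive, and for $x\geq1.226$, since $0.39\pi<1.226$. On $[1,1.226]$ we have $\cos2\pi x\geq\sin(0.048\pi)>0.15$, so $\frac12G_2''(x)=1-0.78\pi^2\cos2\pi x<0$. Hence $G_2'(x)\geq G_2'(1.226)>0$ there too.
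\end{proof}

\begin{prop}\label{large}
If $m\geq5/16$, then $\|F\|_\infty>0.3793$.
\end{prop}

\begin{proof}
If $m\geq1/2$, take $t=m$. By Lemma~\ref{moment}, $\int G_1(x-t)F(x)\,dx=2/3-m^2/2<0.542$. Lemma~\ref{bathtub} gives $\|F\|_\infty>(1.69-0.542)/2.93>0.39$.

If $5/16\leq m\leq1/2$, take $t=1/4$. By Lemmas~\ref{cosine} and~\ref{moment},
\[ \int G_2(x-t)F(x)\,dx\leq\frac23-\frac1{16}+\frac12\Big(m-\frac12\Big)^2\leq\frac23-\frac{23}{512}<0.6218 .\]
Lemmas~\ref{bathtub} and~\ref{G2} give $\|F\|_\infty>(1.5694-0.6218)/2.498>0.3793$.
\end{proof}

\section{Full test function}\label{full}

For the remaining values of $m$ we use
\[ G_3(x)=36x^2+41\cos5.95x+20\cos8.4x+\cos5\pi x .\]

\begin{lemma}\label{G3}
$G_3$ is a test function, with $G_3(r)>64.196$ and $I(G_3)<105.121$.
\end{lemma}

\begin{proof}
We have $\cos5\pi r=0$ and $\sin5\pi r=1$. To seven places,
\begin{align*}
\cos5.95r&=0.1187011, & \sin5.95r&=0.9929300,\\
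\cos8.4r&=-0.0755024, & \sin8.4r&=-0.9971456 .
\end{align*}
With \eqref{area}, these give $G_3(r)=64.1967$ and $I(G_3)=105.1203$ to four places.

It remains to determine the sign of $D(x)=G_3(x)-G_3(r)$ for $x\geq0$. Crude bounds suffice outside $[0.8,1.9]$:
\begin{itemize}
\item On $[0,0.2]$ we have $G_3\leq1.44+62<64$.
\item On $[0.2,0.8]$ we have $1.19\leq5.95x\leq4.76$, so $\cos5.95x<0.4$ and $G_3<23.04+16.4+21<64$.
\item For $x\geq1.9$ we have $G_3\geq129.96-62>65$.
\end{itemize}
On $[0.8,1.9]$ we interpolate between the points of Table~\ref{values}. Its last column is computed from
\[ D'(x)=72x-243.95\sin5.95x-168\sin8.4x-5\pi\sin5\pi x .\]
At these points $\cos5\pi x$ and $\sin5\pi x$ belong to $\{0,\pm1\}$.

\begin{table}[ht]\centering
\begin{tabular}{|c|rr|rr|rr|}
\hline
$x$ & $\cos5.95x$ & $\sin5.95x$ & $\cos8.4x$ & $\sin8.4x$ & $D(x)$ & $D'(x)/30$\\
\hline\hline
0.8 & $0.04759$ & $-0.99887$ & $0.90610$ & $0.42306$ & $-20.083$ & $7.673$\\
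0.9 & $0.59929$ & $-0.80053$ & $0.28977$ & $0.95710$ & $-4.671$ & $2.786$\\
1.0 & $0.94501$ & $-0.32705$ & $-0.51929$ & $0.85460$ & $-0.837$ & $0.274$\\
1.1 & $0.96592$ & $0.25883$ & $-0.98298$ & $0.18373$ & $-0.693$ & $0.030$\\
1.2 & $0.65485$ & $0.75576$ & $-0.79291$ & $-0.60934$ & $-0.366$ & $0.147$\\
1.3 & $0.11870$ & $0.99293$ & $-0.07550$ & $-0.99715$ & $0$ & $0.106$\\
1.4 & $-0.45824$ & $0.88883$ & $0.69212$ & $-0.72178$ & $0.418$ & $0.174$\\
1.5 & $-0.87769$ & $0.47923$ & $0.99943$ & $0.03362$ & $0.807$ & $0.038$\\
1.6 & $-0.99547$ & $-0.09508$ & $0.64205$ & $0.76666$ & $0.990$ & $0.320$\\
1.7 & $-0.77110$ & $-0.63671$ & $-0.14235$ & $0.98982$ & $5.381$ & $3.191$\\
1.8 & $-0.28171$ & $-0.95950$ & $-0.83207$ & $0.55467$ & $23.252$ & $9.016$\\
1.9 & $0.30451$ & $-0.95251$ & $-0.96841$ & $-0.24938$ & $58.880$ & $14.226$\\
\hline
\end{tabular}
\caption{Entries are correct to one unit in the last place, and $D(1.3)=0$ exactly.}
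\label{values}
\end{table}

Let $a$ and $b=a+0.1$ be consecutive points of the table, and put $d(u)=D(a+u/10)$ for $0\leq u\leq1$. The cubic with the same values and first derivatives as $d$ at $0$ and $1$ is
\[ H(u)=D(a)(1-u)^3+3u(1-u)\big(\alpha(1-u)+\beta u\big)+D(b)u^3 ,\]
where
\[ \alpha=D(a)+\frac{D'(a)}{30},\qquad \beta=D(b)-\frac{D'(b)}{30}.\]
The standard remainder formula for Hermite interpolation, a consequence of Rolle's theorem, states that $d(u)-H(u)=d^{(4)}(v)\,u^2(1-u)^2/24$ for some $v\in[0,1]$. Here
\[ |d^{(4)}|\leq10^{-4}\big(41\cdot6^4+20\cdot8.4^4+16^4\big)<24 ,\]
and therefore
\begin{equation}\label{error}
|d(u)-H(u)|\leq u^2(1-u)^2\leq0.25\,u(1-u).
\end{equation}
Now read the last two columns of the table. If $a\geq1.3$, then $D(a),D(b)\geq0$ and $\alpha,\beta>0.1$, so $H(u)\geq0.3\,u(1-u)$. If $b\leq1.3$, then $D(a),D(b)\leq0$ and $\alpha,\beta<-0.1$, so $H(u)\leq-0.3\,u(1-u)$. By \eqref{error}, $D\leq0$ on $[0.8,1.3]$ and $D\geq0$ on $[1.3,1.9]$.
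\end{proof}

\begin{prop}\label{small}
If $0\leq m\leq5/16$, then $\|F\|_\infty>0.3792$.
\end{prop}

\begin{proof}
Take $t=8m/25$, so that $0\leq t\leq0.1$. Substituting $m=25t/8$ in Lemma~\ref{moment} gives
\[ 36\int(x-t)^2F(x)\,dx=36\Big(\frac23-\frac{47}{128}t^2\Big)\leq24-13.2\,t^2 .\]
The Taylor coefficients of the secant are nonnegative, so $(\sec\theta-1)/\theta^2$ increases on $(0,\pi/2)$. Since $\sec0.595<1.21$ and $\sec0.84<1.5$, it follows that
\[ \sec5.95t\leq1+21t^2,\qquad\sec8.4t\leq1+50t^2 .\]
The row $x=1$ of Table~\ref{values} gives $41s(5.95)^2<0.124$ and $20s(8.4)^2<0.208$. We apply the first part of Lemma~\ref{cosine} at the frequencies $5.95$ and $8.4$. The second part applies at $5\pi$, because $\cos5\pi t\geq0$. Adding the estimates,
\[ \int G_3(x-t)F(x)\,dx\leq24-13.2\,t^2+0.124(1+21t^2)+0.208(1+50t^2)\leq24.332 .\]
By Lemmas~\ref{bathtub} and~\ref{G3},
\[ \|F\|_\infty>\frac{64.196-24.332}{105.121}>0.3792 .\qedhere\]
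\end{proof}

Propositions~\ref{large} and~\ref{small} together prove Theorem~\ref{main}.

\section{Concluding remarks}

The following motivation for $G_3$ plays no part in the proof. The most concentrated even density of height $0.379$ is uniform on $[-L,L]$, with $L\approx1.32$. At the frequency $5\pi/(2L)\approx5.95$ its cosine transform is about $0.127$, whereas Lemma~\ref{cosine} allows only about $0.003$. One therefore wants $\cos5.95x$ to have a large weight relative to $x^2$. A large weight makes the function cross the level $G(r)$ several times, and the other two cosines are there to flatten this oscillation.

We chose the constants to keep the verification short. The bound exceeds those of~\cite{W} and~\cite{KP}, but it does not reach the value $0.380552$ of~\cite{CDW}.

\end{document}
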